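# QCD corrections to gluon-gluon scattering: the one-loop square to all orders in $\epsilon$ and the leading-$N_F$ terms to all loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the terms with $L$ closed quark loops in the $L$-loop amplitude for gluon-gluon scattering, for every $L$. The result is exact in the dimensional regulator $\epsilon$ and holds for $D$-dimensional polarisations, any simple gauge group and arbitrary quark masses. These terms were previously known through three loops for massless quarks and two loops for massive quarks. For massless quarks we also write the complete one-loop self-interference in conventional dimensional regularisation in closed form, to all orders in $\epsilon$. At leading order in $N_F$ we factorise the infrared poles and give the finite remainder of the squared matrix element at every order in $\alpha_s$.

## 1. Introduction

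Each new order in the prediction of jet cross sections needs the amplitude for $gg\to gg$ at one more loop. It also needs the lower-loop amplitudes to higher powers of $\epsilon=(4-D)/2$. Formulae that are exact in $\epsilon$, or valid at any loop order, therefore remain useful as the calculations advance.

The one-loop correction was found by Ellis and Sexton [1]. Glover and Tejeda-Yeomans [2] computed its self-interference through ${\cal O}(\epsilon^0)$ in conventional dimensional regularisation (CDR), complementing the two-loop result of Ref. [3]. One-loop helicity amplitudes are known to all orders in $\epsilon$ [4,5], and $D$-dimensional polarisations are treated in Ref. [6]. Ahmed, Henn and Mistlberger [7] expanded the one- and two-loop CDR amplitudes through $\epsilon^4$ and $\epsilon^2$ respectively. The highest order reached in massless QCD is three loops, through $\epsilon^0$ and with four-dimensional polarisations, by Caola, Chakraborty, Gambuti, von Manteuffel and Tancredi [8]. With massive quark loops it is two loops [9].

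Chains of quark loops are a familiar way of reaching all orders [10], and Bargieła has recently summed them for the four-quark kernel, including the first subleading power of $N_F$ [11]. With external gluons, quark loops correct the vertices at the same order as the propagator. The one-loop three-gluon vertex is known [12], and its on-shell limit enters the one-loop splitting amplitudes [13]. We are not aware of an all-loop result for the four-gluon amplitude.

Our main result is Eq. (4.1), which gives the highest power of $N_F$ at every loop order. It is new from four loops onwards for massless quarks, and from three loops onwards for massive quarks. We do not obtain the lower powers of $N_F$ beyond one loop. At one loop the amplitude itself is not new, but we put it in a form that yields all colour structures of the self-interference of Ref. [2] exactly in $\epsilon$.

Section 2 fixes the notation and Section 3 gives the one-loop contribution. Section 4 contains the all-loop amplitude, its infrared poles and its finite remainder. A summary follows in Section 5. The master integrals and the evaluation of the cuts are in two appendices.

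## 2. Notation

All four gluons are incoming, with light-like momenta $p_i$, colours $a_i$ and polarisations $e_i$. The invariants are $s=(p_1+p_2)^2$, $t=(p_2+p_3)^2$ and $u=(p_1+p_3)^2$. The label $r$ runs over $s,t,u$, and we set

$$
\kappa_s=\frac{t-u}{s},\quad \kappa_t=\frac{u-s}{t},\quad \kappa_u=\frac{s-t}{u},\qquad \omega=\sum_r\frac1r,\qquad n=1-2\epsilon,\qquad e_{ij}=-e_i\cdot e_j .
$$

The $\overline{\rm MS}$-renormalised amplitude is expanded as

$$
|{\cal M}\rangle=4\pi\alpha_s\sum_{L\ge0}\Big(\frac{\alpha_s}{2\pi}\Big)^L|{\cal M}^{(L)}\rangle . \tag{2.1}
$$

Brackets $\langle\,\cdot\,|\,\cdot\,\rangle$ include the sums over colours and over the $D-2$ polarisations of each gluon.

The gauge group has dimension $V$. There are $N_F$ Dirac quarks in a representation $R$ of index $T_R$, massless unless stated otherwise, and $\beta_0=(11C_A-4T_RN_F)/6$. We use the colour tensors

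$$
{\cal C}_s=f^{a_1a_2b}f^{a_3a_4b},\qquad {\cal C}_t=f^{a_2a_3b}f^{a_1a_4b},\qquad {\cal C}_u=f^{a_3a_1b}f^{a_2a_4b},
$$

which sum to zero, and the symmetrised traces $d_R$ and $d_A$ of four generators [14]. Their contractions are

$$
{\cal C}_r\cdot{\cal C}_r=VC_A^2,\qquad {\cal C}_r\cdot{\cal C}_{r'}=-\tfrac12VC_A^2\quad(r\ne r'),\qquad d_{R,A}\cdot{\cal C}_r=0 . \tag{2.2}
$$

A colour ordering is labelled by the channel in which it has no cut, so $(1234)$ is labelled $u$. The trace in ordering $r$ plus its reverse equals

$$
2d_R+\tfrac13T_R\,{\cal Y}_r,\qquad {\cal Y}_u={\cal C}_t-{\cal C}_s\ \ \text{and cyclic permutations}. \tag{2.3}
$$

The momenta span a three-dimensional space. Each gluon has one polarisation $e_i^\parallel$ in this space and $n$ polarisations normal to it (compare Ref. [15]). We fix signs by $p_i^\mu e_i^{\parallel\nu}-p_i^\nu e_i^{\parallel\mu}=\varepsilon^{\mu\nu\rho}p_{i\rho}$, which treats all legs alike. In the centre-of-mass frame, $e_i^\parallel$ is ${\bf p}_i/p_i^0$ turned through a right angle in the scattering plane.

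Normal polarisations must be contracted in pairs, and double transpositions of the legs leave $s,t,u$ fixed. An amplitude $X$ therefore has seven components:

- $a$, for four parallel polarisations;
- $b_s$, the coefficient of $e_{12}$ when only legs 1 and 2 are normal, or of $e_{34}$ when only legs 3 and 4 are, and likewise $b_t$ and $b_u$;
- $c_s,c_t,c_u$, the coefficients of $\delta_s=e_{12}e_{34}$, $\delta_t=e_{14}e_{23}$ and $\delta_u=e_{13}e_{24}$ when all legs are normal.

With $c=\sum_rc_r$, the CDR polarisation sum is

$$
(X,X')=a^*a'+2n\sum_rb_r^*b_r'+n\,c^*c'+n(n-1)\sum_rc_r^*c_r' . \tag{2.4}
$$

The helicity states are $(e^\parallel\pm ie^\perp)/\sqrt2$, where $e^\perp$ is a fixed normal unit vector. Let $h_0$ and $h_1$ be the $({+}{+}{+}{+})$ and $({-}{+}{+}{+})$ amplitudes, and let $h_r$ have its two negative helicities in channel $r$. Then

$$
h_0=\tfrac14\Big(a+c-2\sum_rb_r\Big),\qquad h_1=\tfrac14(a-c),\qquad h_s=h_0+b_t+b_u . \tag{2.5}
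$$

When $h_0=h_1=0$, these relations give

$$
a=c=\tfrac12\sum_rh_r,\qquad b_r=c-h_r . \tag{2.6}
$$

At tree level, the exchange and contact graphs give $c_s={\cal C}_s\kappa_s+{\cal C}_u-{\cal C}_t=\frac{2}{3s}\sum_rr\,{\cal Y}_r$. In the ordering $(1234)$ the non-zero helicity amplitudes are $h_r=\pm r^2/(st)$, and Eq. (2.6) forces all three signs to be negative. Hence

$$
|{\cal M}^{(0)}\rangle=\tfrac23\sum_r{\cal Y}_r{\cal T}_r,\qquad {\cal T}_r=r\,\tau,\qquad \tau:\quad a=\omega,\quad b_r=c_r=\frac1r , \tag{2.7}
$$

with $(\tau,\tau)=4(1-\epsilon)^2\omega^2$.

## 3. One-loop contribution

### 3.1 Result to all orders in $\epsilon$

Let ${\cal G}_r$ and ${\cal Q}_r$ be the ordered amplitudes with a gluon loop and a quark loop, and let ${\cal G}$ and ${\cal Q}$ be their sums over $r$. By Eq. (2.3),

$$
|{\cal M}^{(1)}\rangle=4d_A{\cal G}+8N_Fd_R{\cal Q}+\tfrac23\sum_r{\cal Y}_rX_r,\qquad
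X_r=C_A{\cal G}_r+2T_RN_F{\cal Q}_r-\frac{\beta_0}{\epsilon}{\cal T}_r . \tag{3.1}
$$

Equation (2.2) then gives the self-interference,

$$
\begin{aligned}
\langle{\cal M}^{(1)}|{\cal M}^{(1)}\rangle={}&16\,d_A\!\cdot\! d_A\,({\cal G},{\cal G})+64N_F\,d_A\!\cdot\! d_R\,{\rm Re}\,({\cal G},{\cal Q})+64N_F^2\,d_R\!\cdot\! d_R\,({\cal Q},{\cal Q})\\
&+\tfrac23VC_A^2\sum_{r<r'}(X_r-X_{r'},X_r-X_{r'}) .
\end{aligned} \tag{3.2}
$$

For $SU(N)$ with fundamental quarks, the three colour contractions in the first line are $VN^2(N^2+36)/24$, $VN(N^2+6)/48$ and $V(N^4-6N^2+18)/(96N^2)$.

It suffices to give the ordering $(1234)$. The others follow by permuting $s,t,u$ in both arguments and labels. We abbreviate the integrals of Appendix A as $B_r={\rm Bub}(r)$ and $B_{6,8}={\rm Box}^{6,8}(s,t)$. In the usual supersymmetric decomposition [16],

$$
{\cal Q}_u=-{\cal S}-\Phi,\qquad
{\cal G}_u=(1-\epsilon){\cal S}+4\Phi+n\Big[uB_6-\frac{B_s+B_t}{\epsilon}\Big]{\cal T}_u . \tag{3.3}
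$$

With $K_s=\frac14\big[1+\frac{t-u}{(n+2)s}\big]$, the scalar loop ${\cal S}$ has components

$$
\begin{aligned}
a&=n(n+2)B_8+\frac{1-3n}{n+1}(K_sB_s+K_tB_t),\\
b_s&=(n+2)B_8-K_sB_s-\frac{B_t}{n+2}, & b_u&=-(n+2)B_8+\frac{B_s+B_t}{n+2},\\
c_s&=B_8+\frac{n-3}{n+1}K_sB_s, & c_u&=B_8 .
\end{aligned} \tag{3.4}
$$

The spin term $\Phi$ has components

$$
\begin{aligned}
c_s&=\tfrac14\Big[(2s+nu)B_6+\frac{t-u}{s}B_s+B_t\Big], & c_u&=\tfrac14\big[(2-n)uB_6-B_s-B_t\big],\\
b_r&=c_r-\tfrac12(1+\epsilon)\,rB_6, & a&=c .
\end{aligned} \tag{3.5}
$$

In both cases $K_t$, $b_t$ and $c_t$ follow from $s\leftrightarrow t$. Equations (3.3)–(3.5) are derived in Appendix B without expanding in $\epsilon$.

### 3.2 Comparison with earlier results

The poles in Ref. [2] involve a function ${\cal F}(s,t)=f_1(s,t,u)+f_1(t,s,u)$ that is given there exactly in $\epsilon$. In our normalisation it is $16(\tau,N{\cal G}_u+N_F{\cal Q}_u)$. Equations (2.4) and (A.4) give

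$$
\begin{aligned}
(\tau,{\cal S})&=2nB_6+\Big[\frac{P(s,t)\,B_t}{(3-2\epsilon)st^2u}+(s\leftrightarrow t)\Big],\\
(\tau,\Phi)&=-n\Big[(1-\epsilon)^2\frac{u^2}{st}+5\epsilon+\epsilon^2\Big]B_6+(1-\epsilon)^2\Big[(s-u)\Big(\frac1{t^2}-\frac1{su}\Big)B_t+(s\leftrightarrow t)\Big],
\end{aligned}
$$

where

$$
P(s,t)=(1-2\epsilon-\epsilon^2)\big[2s^3+(6-2\epsilon)s^2t\big]+(3-9\epsilon+2\epsilon^3)st^2-(1-\epsilon)(2-\epsilon)t^3 .
$$

Inserted in Eq. (3.3), these reproduce every term of $f_1$.

As a second check, at $\epsilon=0$ the sum ${\cal Q}$ has $|h_0|=|h_1|=\frac12$ and $h_r=-m_r/2$, with

$$
m_s=1+\kappa_s\log\frac tu+\frac{t^2+u^2}{2s^2}\Big(\log^2\frac tu+\pi^2\Big).
$$

The coefficient of $VN_F^2/N^2$ in Eq. (3.2) is then $12({\cal Q},{\cal Q})=30+6\sum_r|m_r|^2$. Continued to the physical region, this is the function $G$ of Ref. [2].

## 4. All-loop contribution at leading order in $N_F$

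### 4.1 The resummed amplitude

We now allow arbitrary quark masses $m_f$ and keep, at each order $L$, the terms with $L$ closed quark loops. Define

$$
\rho=\frac{\alpha_sT_RN_F}{3\pi},\qquad Z=1-\frac\rho\epsilon,\qquad w(r)=Z+\Pi(r).
$$

The sum of these terms over all $L$ is

$$
\boxed{\;|{\cal M}\rangle=\frac{4\pi\alpha_s}{w(0)^2}\,|{\cal H}\rangle,\qquad
|{\cal H}\rangle=Z\,|{\cal M}^{(0)}\rangle+\frac{\alpha_s}{2\pi}|{\cal M}^{(1)}_q\rangle+\sum_r\frac{\Delta(r)^2}{w(r)}\,|E_r\rangle .\;} \tag{4.1}
$$

Here $|{\cal M}_q^{(1)}\rangle$ is the unrenormalised one-loop quark contribution without external self-energies. For massless quarks it is the ${\cal Q}$ part of Eq. (3.1); for massive quarks see Ref. [4]. The two form factors are

$$
\begin{aligned}
\Pi(s)&=\frac{\alpha_sT_R}{\pi}\,e^{\epsilon\gamma}\mu^{2\epsilon}\,\Gamma(\epsilon)\sum_f\int_0^1\!dz\,\frac{2z(1-z)}{[m_f^2-z(1-z)s-i0]^{\epsilon}},\\
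\Delta(s)&=\frac{\alpha_sT_R}{\pi}\,e^{\epsilon\gamma}\mu^{2\epsilon}\,\Gamma(1+\epsilon)\sum_f\int_{z_i\ge0}\!d^3z\;\frac{\delta(1-\sum z_i)\;s\,z_1z_2z_3}{[m_f^2-z_1z_2s-i0]^{1+\epsilon}} .
\end{aligned} \tag{4.2}
$$

The structures $E_r$ are given by

$$
|E_r\rangle={\cal C}_r\kappa_r\eta_r,\qquad \eta_s=\frac{{\rm tr}(F_1F_2)\,{\rm tr}(F_3F_4)}{s^2},\qquad F_i^{\mu\nu}=p_i^\mu e_i^\nu-p_i^\nu e_i^\mu , \tag{4.3}
$$

with $\eta_t$ and $\eta_u$ obtained by permuting the legs. The non-zero components of $\eta_r$ are $a=c_r=1$ and $b_r=-1$.

To derive Eq. (4.1), shrink each quark loop of a graph to a point. This lowers the loop number by one for each quark loop, so an $L$-loop graph has $L$ quark loops exactly when it becomes a tree. We therefore need the tree amplitude of the action $Z\,S_{\rm YM}[A]+\Gamma[A]$, where $\Gamma[A]$ is the one-loop quark determinant. The functional $\Gamma[A]$ is gauge invariant, and its ultraviolet pole is $(\rho/\epsilon)S_{\rm YM}$. Thus $Z$ is the only counterterm at this order. The transverse propagator is the free one divided by $w$, and each external leg contributes $w(0)^{-1/2}$.

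Let $U^\mu$ and $\Gamma^\mu$ be the tree and quark-loop three-gluon vertices with legs 1 and 2 on shell, and let $q=p_1+p_2$. By charge conjugation both carry the colour factor $f^{a_1a_2b}$. For either vertex, the Ward identity equates its contraction with the momentum of one leg to the difference of the two-point functions on the other two legs. A two-point function annihilates an on-shell transverse leg, with two consequences.

First, $q\cdot U=q\cdot\Gamma=0$, so the longitudinal part of the propagator drops out. Second, under $e_1\to p_1$ the vertex $U^\mu$ becomes a multiple of $(sg^{\mu\nu}-q^\mu q^\nu)e_{2\nu}$, while $\Gamma^\mu$ becomes $\Pi(s)$ times the same expression. The same holds for leg 2, so

$$
J^\mu=\Gamma^\mu-\Pi(s)\,U^\mu \tag{4.4}
$$

is gauge invariant by itself.

The full vertex is $ZU+\Gamma=wU+J$. With primes referring to legs 3 and 4, the $s$-channel exchange is

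$$
\frac{(wU+J)\cdot(wU'+J')}{s\,w}=\frac{w\,U\cdot U'+U\cdot J'+J\cdot U'}{s}+\frac{J\cdot J'}{s\,w}. \tag{4.5}
$$

Every term in the first fraction on the right contains either one factor of $Z$ or one quark loop. Summing it over channels and adding the four-gluon vertices gives the first two terms of $|{\cal H}\rangle$.

The last fraction is gauge invariant, so we may evaluate it in a gauge adapted to each channel. Take $e_1,e_2$ orthogonal to both $p_1$ and $p_2$, and $e_3,e_4$ orthogonal to both $p_3$ and $p_4$. The only conserved vector bilinear in $e_1,e_2$ is then $e_{12}(p_1-p_2)^\mu$, which is proportional to $U^\mu$. Hence $J^\mu=\Delta(s)U^\mu$ in this gauge for some function $\Delta$. In the same gauge $\eta_s=e_{12}e_{34}$, and the tree exchange graph is $E_s$. This gives the last term of Eq. (4.1). The function $\Pi$ is the standard vacuum polarisation, and $\Delta$ is computed in Appendix B.

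For massless quarks,

$$
\Pi(s)=3\rho\,\frac{1-\epsilon}{3-2\epsilon}\,{\rm Bub}(s),\qquad \Delta(s)=-\frac{\epsilon}{2(1-\epsilon)^2}\,\Pi(s),\qquad \Pi(0)=0 . \tag{4.6}
$$

Setting $Z=1$ then gives the unrenormalised amplitude for every $L\ge2$,

$$
|{\cal M}^{(L,un)}\rangle\Big|_{N_F^L}=\frac{\epsilon^2}{4(1-\epsilon)^4}\sum_r\Big[-2T_RN_F\,\frac{1-\epsilon}{3-2\epsilon}\,{\rm Bub}(r)\Big]^L|E_r\rangle . \tag{4.7}
$$

It contains no box function and no quartic Casimir, and it vanishes for helicities $({-}{+}{+}{+})$.

The one-loop amplitude provides a check on $\Delta$. By Eq. (4.5), the term of $c_s[{\cal Q}_u]$ with a pole at $s=0$ must be $-\frac12\kappa_s(\Pi+2\Delta)/(3\rho)$. Equation (4.6) and Eqs. (3.3)–(3.5) both give $-\kappa_sB_s\,(n^2+4n-1)/[4(n+1)(n+2)]$. We have not compared Eq. (4.1) with the electronic files of Refs. [7–9].

### 4.2 Infrared pole structure

From here on the quarks are massless. The combinations

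$$
\Lambda_r=\frac1\epsilon-\frac{3(1-\epsilon)}{3-2\epsilon}{\rm Bub}(r),\qquad
g_r=\frac{3\epsilon\,{\rm Bub}(r)}{(1-\epsilon)(3-2\epsilon)},\qquad
\hat{\cal Q}_r={\cal Q}_r-\frac{{\cal T}_r}{3\epsilon} \tag{4.8}
$$

are finite as $\epsilon\to0$. For $\hat{\cal Q}_r$ this follows from Eqs. (3.4) and (3.5), because $B_6$ is finite and the poles of $B_r$ and $B_8$ are $1/\epsilon$ and $1/(6\epsilon)$. The sum ${\cal Q}$ is also finite, since $\sum_r{\cal T}_r=0$.

We have $w(r)=1-\rho\Lambda_r$ and $\Delta(r)=-\rho g_r/2$. Writing $|{\cal H}\rangle=\sum_L\rho^L|H_L\rangle$ with $H_0={\cal M}^{(0)}$, we find

$$
|H_1\rangle=\frac{12}{T_R}d_R{\cal Q}+2\sum_r{\cal Y}_r\hat{\cal Q}_r,\qquad
|H_L\rangle=\frac14\sum_rg_r^2\,\Lambda_r^{L-2}\,|E_r\rangle\quad(L\ge2). \tag{4.9}
$$

All of these are finite. Every pole therefore comes from the factor $w(0)^{-2}=(1-\rho/\epsilon)^{-2}$:

$$
|{\cal M}^{(L)}\rangle\Big|_{N_F^L}=\Big(\frac{2T_RN_F}{3}\Big)^L\sum_{j=0}^L\frac{j+1}{\epsilon^j}\,|H_{L-j}\rangle . \tag{4.10}
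$$

That factor is a series of pure poles, so ${\cal H}$ is the leading-$N_F$ part of the minimally subtracted remainder [17]. The remainder of Ref. [2] uses Catani's operator [18] and differs by finite terms.

The remaining interferences follow, exactly in $\epsilon$, from Eqs. (2.2) and (2.4). For arbitrary amplitudes $X_r$,

$$
\begin{gathered}
\langle E_r|E_r\rangle=4(1-\epsilon)^2VC_A^2\kappa_r^2,\qquad
\langle E_r|E_{r'}\rangle=-(1-\epsilon)VC_A^2\kappa_r\kappa_{r'}\quad(r\ne r'),\\
\Big\langle E_s\Big|\tfrac23\sum_r{\cal Y}_rX_r\Big\rangle=VC_A^2\,\kappa_s\,(\eta_s,X_t-X_u).
\end{gathered} \tag{4.11}
$$

### 4.3 Finite contributions

At $\epsilon=0$ we have $g_r=1$, $\Lambda_r=\log(-r/\mu^2-i0)-\frac53$ and $(\eta_s,X)=2(h_0+h_s)$. The part of $H_0+\rho H_1$ that interferes with $E_s$ has $X_r={\cal T}_r+3\rho\hat{\cal Q}_r$. Writing $w_r=w(r)$, Eqs. (2.5), (3.4) and (3.5) give

$$
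h_0[X_r]=\frac\rho2,\qquad h_s[X_u]=-\frac st\,w_t,\qquad h_s[X_t]=-\frac su\,w_u .
$$

The finite remainder of the squared matrix element is therefore

$$
\begin{aligned}
\langle{\cal H}|{\cal H}\rangle={}&\langle H_0+\rho H_1|H_0+\rho H_1\rangle\\
&+VC_A^2\,{\rm Re}\sum_{\rm cyc}\frac1{w_s^*}\Big[\rho^2(t-u)\Big(\frac{w_t}{t}-\frac{w_u}{u}\Big)+\frac{\rho^4}{8}\kappa_s\Big(\frac{2\kappa_s}{w_s}-\frac{\kappa_t}{w_t}\Big)\Big],
\end{aligned} \tag{4.12}
$$

where the sum runs over cyclic permutations of $(s,t,u)$. Its expansion in $\rho$ converges for $|\rho|\max_r|\Lambda_r|<1$. For $k\ge3$ the coefficient of $\rho^k$ is $VC_A^2F_k$, with

$$
F_k={\rm Re}\sum_{\rm cyc}\Big\{(t-u)\Big[\frac{\Lambda_s^*-\Lambda_t}{t}-\frac{\Lambda_s^*-\Lambda_u}{u}\Big](\Lambda_s^*)^{k-3}
+\frac{\kappa_s}{8}\sum_{j=0}^{k-4}(\Lambda_s^*)^j\big(2\kappa_s\Lambda_s^{k-4-j}-\kappa_t\Lambda_t^{k-4-j}\big)\Big\}. \tag{4.13}
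$$

This is the complete $N_F^k$ term of the finite virtual correction at N$^k$LO.

In the physical region $s>0$, $t,u<0$, we use the real logarithms $X=\log(-t/s)$, $Y=\log(-u/s)$ and $S=\log(s/\mu^2)$. With the identity $\kappa_s\kappa_t+\kappa_t\kappa_u+\kappa_u\kappa_s=-9$, the N$^3$LO and N$^4$LO terms are

$$
F_3=\omega\,(tX+uY), \tag{4.14}
$$

$$
\begin{aligned}
F_4={}&\Big(S-\frac53\Big)F_3-\frac{(s-u)^2}{su}X^2-\frac{(s-t)^2}{st}Y^2-\Big(2+\frac{s^2}{tu}\Big)XY\\
&+\frac{(t-u)^2}{tu}\,\pi^2+\frac14\big(\kappa_s^2+\kappa_t^2+\kappa_u^2\big)+\frac98 .
\end{aligned} \tag{4.15}
$$

The last two terms of $F_4$ are the two-loop self-interference. The rest comes from the four-loop amplitude interfered with the tree and the three-loop amplitude interfered with the one-loop amplitude.

## 5. Summary

Equation (4.1) sums the contributions to gluon-gluon scattering with the maximal number of quark loops, exactly in $\epsilon$ and for arbitrary quark masses. Beyond one loop they depend only on the vacuum polarisation and one gauge-invariant triangle form factor. For massless quarks, the poles at every order are given by Eq. (4.10) and the finite squared matrix element by Eqs. (4.12) and (4.13). Equations (3.2)–(3.5) extend the full one-loop self-interference of Ref. [2] to all orders in $\epsilon$ and to any simple gauge group.

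These formulae fix one gauge-invariant part of the four-loop and higher amplitudes. We do not claim that this part dominates at the physical value of $N_F$. The next power of $N_F$ requires a loop of dressed gluons with off-shell quark-loop vertices, and remains open.

## A. One-loop master integrals

The bubble, and the box in $4+2k-2\epsilon$ dimensions, are normalised as

$$
{\rm Bub}(s)=\frac{e^{\epsilon\gamma}\,\Gamma(1+\epsilon)\Gamma(1-\epsilon)^2}{\epsilon\,\Gamma(2-2\epsilon)}\Big(-\frac{\mu^2}{s+i0}\Big)^{\epsilon}, \tag{A.1}
$$

$$
{\rm Box}^{4+2k}(s,t)=e^{\epsilon\gamma}\mu^{2\epsilon}\,\Gamma(2-k+\epsilon)\int_{z_i\ge0}\frac{d^4z\;\delta(1-\sum z_i)}{(-sz_1z_3-tz_2z_4-i0)^{2-k+\epsilon}} . \tag{A.2}
$$

The dimension-shift relations (Eq. (3.13) of Ref. [5]) read

$$
st\,{\rm Box}^4=\frac{2n}{\epsilon}(B_s+B_t)-2nu\,B_6, \tag{A.3}
$$

$$
(n+2)B_8=-\frac{st}{2u}B_6-\frac{sB_s+tB_t}{(n+1)u}. \tag{A.4}
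$$

Substituting $(z_1,z_2,z_3,z_4)=(\xi z,\,\xi(1-z),\,(1-\xi)y,\,(1-\xi)(1-y))$ in Eq. (A.2) and integrating over $\xi$ and $y$ gives

$$
{\rm Box}^6(s,t)=\int_0^1dz\,\frac{{\rm Bub}(sz)-{\rm Bub}(t(1-z))}{sz-t(1-z)},
$$

which can be expanded to any order in $\epsilon$ under the integral sign.

## B. Two-particle cuts

An amplitude in the ordering $(1234)$ is a combination of $B_6$, $B_s$ and $B_t$ with rational coefficients. Its cuts at generic $\epsilon$ therefore determine it [4]. The $t$-channel cut follows from the $s$-channel cut by exchanging legs 1 and 3.

We use the background-field method with second-order fermions [16]. A gluon attaches to a loop line of momentum $\ell$ through $W_i=2e_i\cdot\ell+\Sigma_i$. The Lorentz generator $\Sigma_i$ is $0$ for scalars and ghosts, $\not{p}_i\not{e}_i$ for quarks and $2F_i$ for gluons. We write $\widehat{\rm tr}$ for the Dirac trace divided by four.

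On the cut $\ell^2=(\ell-q)^2=0$, put $x=2p_1\cdot\ell/s$ and $y=-2p_4\cdot\ell/s$, and adopt the $s$-channel gauge of Section 4.1. Legs 1 and 2 attach to a quark line in three ways:

- through the contact term $\not{e}_1\not{e}_2$;
- through an intermediate propagator, giving $W_1W_2/(sx)$;
- through the tree field $e_{12}(p_1-p_2)^\mu/s$, giving the exchange term $e_{12}\big(2x-1-[\not{p}_1,\not{p}_2]/s\big)$.

Since $[\Sigma_1,\Sigma_2]=e_{12}[\not{p}_1,\not{p}_2]-\frac s2[\not{e}_1,\not{e}_2]$, their sum is $-2A_L$, where

$$
A_L=(1-x)e_{12}-\frac{W_1W_2}{2sx}+\frac{[\Sigma_1,\Sigma_2]}{2s}. \tag{B.1}
$$

This form involves only Lorentz generators and holds for each spin. The factor $A_R$ follows from $(1,2,x)\to(3,4,y)$.

Let $\langle\cdots\rangle$ denote the average over the direction of $\ell$. In each ordering, a complex scalar contributes $2{\cal S}$ times the colour trace to ${\cal M}^{(1)}$, and the cut of ${\cal S}$ is that of $\langle A_LA_R\rangle B_s$. The cut of ${\cal S}+\Phi$ is obtained from $\widehat{\rm tr}(A_LA_R)$ in the same way. Relative to a complex scalar, the determinants carry weights $-\frac12$ for a quark, $\frac12$ for the gluon and $-1$ for the ghost. This gives the factors in Eq. (3.1) and ${\cal Q}_u=-{\cal S}-\Phi$.

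**Averages.** Let $\sqrt s\,\lambda^I$ be the normal components of $\ell$. The variable $x$ has weight $[x(1-x)]^{-\epsilon}$. At fixed $x$, the transverse part of $\ell$ is isotropic in $n+1$ dimensions with square $sx(1-x)$, and $1-2y$ averages to $\kappa_s(1-2x)$. Hence

$$
\begin{gathered}
\langle(1-x)(1-y)\rangle=K_s,\qquad \Big\langle\frac{\lambda^2(1-y)}{x}\Big\rangle=\frac{nK_s}{n+1},\qquad \Big\langle\frac{\lambda^2}{x}\Big\rangle=\frac{n}{2(n+1)},\\
\langle\lambda^2\rangle=\frac{n}{4(n+2)},\qquad \Big\langle\frac1x\Big\rangle=-\frac n\epsilon,\qquad \Big\langle\frac{1-y}{x}\Big\rangle=\frac{nu}{\epsilon s}-\kappa_s .
\end{gathered} \tag{B.2}
$$

The averages of $1/(xy)$, $\lambda^2/(xy)$ and $\lambda^4/(xy)$ give the cuts of $s^2{\rm Box}^4$, $\frac12nsB_6$ and $\frac14n(n+2)B_8$ respectively.

**Scalar loop.** For two normal polarisations, $A_L=(1-x)\delta^{IJ}-2\lambda^I\lambda^J/x$. For two parallel ones, $e_2^\parallel=-e_1^\parallel$ and $A_L=1-x-2\lambda^2/x$. We multiply by $A_R$ and use

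$$
\lambda^I\lambda^J\to\frac{\lambda^2}{n}\delta^{IJ},\qquad \lambda^I\lambda^J\lambda^K\lambda^M\to\frac{\lambda^4\,(\delta^{IJ}\delta^{KM}+\delta^{IK}\delta^{JM}+\delta^{IM}\delta^{JK})}{n(n+2)} .
$$

Equation (B.2) then gives the $s$-channel cuts of $a$, $b_s$ and $c_r$ in Eq. (3.4).

With one parallel polarisation on each side of the cut, we need

$$
\frac4s(e_1^\parallel\cdot\ell)(e_4^\parallel\cdot\ell)=(1-4\lambda^2)\kappa_s-(1-2x)(1-2y).
$$

Multiplying by $\lambda^2/(nxy)$ and averaging gives, on the $s$-channel cut,

$$
b_t=-b_u=tB_6-\kappa_s(n+2)B_8+\Big(\frac2{n+1}-\frac1{n+2}\Big)B_s=(n+2)B_8-\frac{B_s}{n+2},
$$

where the last step uses Eq. (A.4). Together with the $t$-channel cuts, this establishes Eq. (3.4).

**Spin term.** For four normal polarisations, $\widehat{\rm tr}(\Sigma_i\Sigma_j)=(p_i\cdot p_j)e_{ij}$, traces of three generators vanish, and $\widehat{\rm tr}(\Sigma_1\Sigma_2\Sigma_3\Sigma_4)=-\frac12st(\delta_s+\delta_t-\delta_u)$. The spin-dependent part of $\widehat{\rm tr}(A_LA_R)$ is thus

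$$
\frac{\lambda^2\sum_rr\,\delta_r}{nsxy}-\frac{t(\delta_s+\delta_t-\delta_u)}{8sxy}-\frac{\delta_s}{4}\Big(\frac{1-x}{y}+\frac{1-y}{x}\Big)+\frac{\delta_t-\delta_u-\kappa_s\delta_s}{8}\Big(2-\frac1x-\frac1y\Big).
$$

Equations (B.2) and (A.3) turn this into the $c_r$ of Eq. (3.5).

The other components are fixed by helicity amplitudes. Here $-\Phi$ is the $N=1$ chiral contribution in Eqs. (3.5)–(3.9) of Ref. [5]. To all orders in $\epsilon$, it gives $h_0=h_1=0$ and

$$
h_s[\Phi]=\frac{\epsilon s}{2}B_6+\frac{s}{2t}B_t,\qquad h_u[\Phi]=\frac{(1-\epsilon)u}{2}B_6-\frac{u}{2s}B_s-\frac{u}{2t}B_t ,
$$

with $h_t$ obtained from $h_s$ by $s\leftrightarrow t$. The phase conventions agree because the tree amplitudes do. Equation (2.6) gives $a$ and $b_r$, and independently confirms the value of $c$.

**Gluon loop.** Traces of two or three generators in the vector representation equal $8\,\widehat{\rm tr}$. For four generators the difference is the kinematic factor of the $N=4$ amplitude [16,19],

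$$
({\rm tr}_{\rm vec}-8\,\widehat{\rm tr})(\Sigma_1\Sigma_2\Sigma_3\Sigma_4)=-4st\,{\cal T}_u .
$$

For normal polarisations this follows directly from ${\rm tr}_{\rm vec}(\Sigma_1\Sigma_2\Sigma_3\Sigma_4)=4t^2\delta_s+4s^2\delta_t$. Adding the ghost,

$$
{\cal G}_u=\Big(\frac D2-1\Big){\cal S}+4\Phi-\frac{st}{2}\,{\rm Box}^4\,{\cal T}_u ,
$$

which is Eq. (3.3) by Eq. (A.3).

**The form factor $\Delta$.** Contract $J^\mu$ with $(p_1-p_2)_\mu$. The off-shell leg then has the vertex $W=s(2x-1)+[\not{p}_1,\not{p}_2]$. The cut of $J$ is proportional to $\langle\widehat{\rm tr}(A_LW)\rangle$, with the exchange term of $A_L$ supplying the contribution $-\Pi U$ in Eq. (4.4). The required traces are

$$
\widehat{\rm tr}(\Sigma_1\Sigma_2)=\frac s2e_{12},\qquad \widehat{\rm tr}\big(\Sigma_1\Sigma_2[\not{p}_1,\not{p}_2]\big)=-\widehat{\rm tr}\big(\Sigma_2\Sigma_1[\not{p}_1,\not{p}_2]\big)=\frac{s^2}{2}e_{12}.
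$$

With these, the spin-dependent terms cancel before averaging, leaving

$$
\langle\widehat{\rm tr}(A_LW)\rangle=s\,e_{12}\Big(1-\frac2{n+1}\Big)\langle(2x-1)(1-x)\rangle=\frac{\epsilon\,s\,e_{12}}{2(1-\epsilon)(3-2\epsilon)} .
$$

The exchange term alone gives $2s\,e_{12}\langle x(1-x)\rangle=s\,e_{12}(1-\epsilon)/(3-2\epsilon)$. For massless quarks both $\Delta$ and $\Pi$ are multiples of $(-s)^{-\epsilon}$, so the ratio of these two cuts is $-\Delta/\Pi$. This proves the relation in Eq. (4.6).

A quark mass enters the second-order operator only as an additive constant. For one flavour and $s<0$, Schwinger parameters therefore give

$$
\Delta(s)=e^{\epsilon\gamma}\mu^{2\epsilon}\int_0^\infty dT\;T^{\epsilon-1}e^{-m^2T}\varphi(-sT).
$$

The function $\varphi$ is independent of $m$. It is also independent of $\epsilon$, because no Lorentz index is summed around the loop. It is smooth and grows at most logarithmically. Moreover $\varphi(0)=0$, since the ultraviolet poles cancel in Eq. (4.4).

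For $-1<{\rm Re}\,\epsilon<0$ the integral thus converges at $m=0$, where it is the Mellin transform of $\varphi$. The massless result consequently determines $\varphi$. The expression in Eq. (4.2) has a representation of the same form. At $m=0$ its parameter integral is $-(-s)^{-\epsilon}\,\Gamma(1-\epsilon)^2/\Gamma(4-2\epsilon)$, so it reduces to Eq. (4.6). It therefore holds for every mass, and for all $s$ and $\epsilon$ by analytic continuation.
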